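\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Quasiplatonic Curves with \\ Many Galois Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quasiplatonic curve is a compact Riemann surface of genus $g\geq 2$ on which some group acts with a triangular signature. The number of its Galois conjugates is the degree of its field of moduli. Girondo proved that this degree is at most $14(g-1)$, and asked whether it can grow linearly with $g$. We show that it can. For every prime $p\equiv 1$ mod $23$ we construct a quasiplatonic curve of genus $10p^{11}+1$ with at least $\frac{22}{23}(p-1)^{11}$ conjugates. The resulting constant $11/115$ is best possible for the signature $[23,23,23]$, and linear growth occurs for infinitely many other signatures. We also prove that the degree is $o(g)$ for Hurwitz curves, and at most $\frac{16}{3}(g-1)$ for all quasiplatonic curves of large genus.
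\end{abstract}
{\it Key words.} quasiplatonic curve, regular dessin, field of moduli, complex multiplication.

\section{Introduction}

A {\it regular dessin} is a Galois covering $\beta:X\to\PP^1$ unramified outside $0,1,\infty$. A curve $X$ of genus $g\geq 2$ which carries one is called {\it quasiplatonic}. These objects are defined over $\overline{\Q}$, and although they are described by nothing more than a pair of generators of a finite group, $\Gal(\overline{\Q}/\Q)$ permutes them faithfully \cite{GJ}. The stabilizer of the isomorphism class of a dessin $\D$, or of a curve $X$, has as fixed field the {\it field of moduli} $M(\D)$, or $M(X)$. The degree of this field is the length of the Galois orbit.

Many of the known orbits come from cyclotomic fields. For example, Streit and Wolfart \cite{SW} studied dessins whose group is nonabelian of order $p\ell$, for primes $p\equiv 1$ mod $\ell$. These are defined over the $\ell$-th cyclotomic field, whose degree is $O(\sqrt g)$. Recently Buonerba \cite{Bu} and Girondo \cite{Gi} proved that every number field is the field of moduli of a quasiplatonic curve. Girondo also showed (\cite{Gi}, Proposition~9) that
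\begin{equation}\label{E:girondo}
[M(X):\Q]\leq [M(\D):\Q]\leq 14(g-1)
\end{equation}
for every regular dessin $\D$ on $X$. He asked whether the degree can grow linearly with the genus, and what the best constants are for dessins and for curves (\cite{Gi}, \S 8, Question~1).

We shall show (Theorem~\ref{T:main}) that the answer to the first question is yes, even for curves. Linear growth occurs with the signature $[\ell,\ell,\ell]$ for every prime $\ell\equiv -1$ mod $24$. For $\ell=23$ we also find the best constant: it is $11/115$, for dessins and curves alike (Theorem~\ref{T:sharp}). By contrast, the signature $[2,3,7]$, which is responsible for the constant $14$ in (\ref{E:girondo}), does not allow linear growth at all, and neither does any other fixed signature with a period $2$ (Theorem~\ref{T:maps}). If $N(g)$ denotes the greatest length of a Galois orbit of quasiplatonic curves of genus at most $g$, we conclude (Corollary~\ref{C:growth}) that
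$$\Big(\frac{11}{115}-o(1)\Big)g\ \leq\ N(g)\ \leq\ \frac{16}{3}\,g\qquad (g\to\infty).$$
This settles the order of growth of $N(g)$. We do not determine the best constant over all signatures.

Our curves are unramified coverings of a quotient $X_0$ of the Fermat curve of degree $\ell$, with a covering group $U$ of order $p^n$. There are about $p^n$ epimorphisms $\pi_1(X_0)\to U$ compatible with an automorphism of order $\ell$, and complex multiplication forces a fixed proportion of them into one Galois orbit. The difficulty is that automorphisms of $U$ identify the resulting coverings. If $U$ is abelian, the power maps alone cost a factor $p-1$. We therefore use a nilpotent group for which the cost is only $\ell$. Nilpotent Lie algebras with no semisimple derivations go back to Dixmier and Lister \cite{DL}, and we need a graded analogue of their example.

The paper is arranged as follows. Section~\ref{S:triangle} contains preliminaries on triangle groups and some elementary counts of conjugates. In Section~\ref{S:fermat} we study the Galois action on the $p$-torsion of the Jacobian of $X_0$. In Section~\ref{S:nilpotent} we construct the group $U$. The last two sections contain the lower bounds and the upper bounds, respectively.

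Further computations of fields of moduli can be found in \cite{CJSW}, \cite{CoJSW}, \cite{He}.

\section{Triangle groups}\label{S:triangle}

A general reference for this section is \cite{JW}. Let $m_1,m_2,m_3$ be positive integers such that $\mu=1-1/m_1-1/m_2-1/m_3>0$. Then $\mu\geq 1/42$, and the {\it triangle group}
$$\Delta=\langle x_1,x_2,x_3 : x_1^{m_1},x_2^{m_2},x_3^{m_3},x_1x_2x_3\rangle$$
acts on the hyperbolic plane $\mathcal H$ with quotient $\PP^1$. We place the fixed points of $x_1,x_2,x_3$ over $0,1,\infty$. Dessins are taken up to isomorphism over $\PP^1$. The regular dessins with {\it signature} $[m_1,m_2,m_3]$ correspond bijectively to the torsion-free normal subgroups $\Gamma$ of finite index in $\Delta$. The group of the dessin is $G=\Delta/\Gamma$, and the genus of $X={\mathcal H}/\Gamma$ is given by
\begin{equation}\label{E:RH}
2(g-1)=\mu|G|.
\end{equation}
The dessin is also described by the {\it generating triple} $(g_1,g_2,g_3)$ of images of the $x_i$ in $G$. Two generating triples of $G$ give the same dessin if and only if they differ by an automorphism of $G$.

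We use two known results. The first is the {\it branch cycle lemma} (\cite{Vo}, Lemma~2.8). Let $\sigma\in\Gal(\overline{\Q}/\Q)$, and suppose that $\sigma^{-1}$ raises the $|G|$-th roots of unity to the power $j$. If $\D$ is given by $(g_1,g_2,g_3)$, then its conjugate $\D^\sigma$ is given by a generating triple $(g_1',g_2',g_3')$ of $G$ in which $g_i'$ is conjugate to $g_i^{\,j}$. The second is read off from Singerman's list of inclusions \cite{Si}: if $\ell>7$ is prime, a triangle group with signature $[\ell,\ell,\ell]$ is normal in every Fuchsian group containing it.

The following counts are elementary, and we claim no novelty for them. We write $d(\D)=[M(\D):\Q]$, and denote Euler's function by $\varphi$, the center of $G$ by $Z$, and centralizers by $C_G(\cdot)$.

\begin{lema}\label{L:count}
Let $\D$ be given by the triple $(g_1,g_2,g_3)$, and let $m$ be the least common multiple of $m_1$ and $m_2$. Then

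\medskip\noindent
(a) $d(\D)\leq |G|^2/|\Aut G|$;

\medskip\noindent
(b) $\displaystyle d(\D)\leq \frac{\varphi(m)\,|\langle g_1\rangle\cap\langle g_2\rangle|}{m_1m_2}\,|G|\leq\frac{\varphi(m)}{m}\,|G|$;

\medskip\noindent
(c) if $m_1=2$, then $\displaystyle d(\D)\leq\frac{|Z\cap\langle g_i\rangle|}{|C_G(g_1)|}\,|G|$ for $i=2,3$.
\end{lema}

\begin{pf}
A generating triple is determined by any two of its entries, and $\Aut G$ permutes the generating triples freely. This gives (a).

By the branch cycle lemma, each conjugate of $\D$ is given by a generating pair $(g_1^{\,j},hg_2^{\,j}h^{-1})$. Up to conjugacy, this pair depends only on the unit $j$ mod $m$ and on the double coset $\langle g_1\rangle h\langle g_2\rangle$. The subgroup $\langle g_1\rangle\cap h\langle g_2\rangle h^{-1}$ commutes with both members of the pair. It is therefore central, and so lies in $E=\langle g_1\rangle\cap\langle g_2\rangle$. Hence the double coset has at least $m_1m_2/|E|\geq m$ elements, which gives (b).

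If $m_1=2$, there are $|G|/|C_G(g_1)|$ possibilities for $g_1'$. Since $C_G(g_i)$ contains $Z\langle g_i\rangle$, the number of possibilities for $g_i'$ is at most
$$m_i|G|/|C_G(g_i)|\leq |G|\,|Z\cap\langle g_i\rangle|/|Z|.$$
Dividing by the number $|G|/|Z|$ of inner automorphisms, we obtain (c).
\end{pf}

\section{Galois actions on a Fermat quotient}\label{S:fermat}

In this section and the next two, $\ell$ is a prime congruent to $-1$ mod $24$. We write $\ell=8k-1$, so that $k\geq 3$. We fix a prime $p\equiv 1$ mod $\ell$ and an element $\omega\in\F_p^*$ of order $\ell$. Let $\zeta=e^{2\pi i/\ell}$, $K=\Q(\zeta)$ and $\Gal_K=\Gal(\overline{\Q}/K)$.

Let $X_0$ be the smooth projective curve with affine equation
\begin{equation}\label{E:X0}
w^\ell=z(1-z)^2.
\end{equation}
It has genus $(\ell-1)/2$, and good reduction away from $\ell$. The automorphism $\gamma:(z,w)\mapsto(z,\zeta w)$ is defined over $K$ and generates a group $C$ of order $\ell$. The function $z$ makes $X_0$ a regular dessin with group $C$ and signature $[\ell,\ell,\ell]$. The exponents of (\ref{E:X0}) at $0,1,\infty$ are $1,2,-3$.

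For $u\in(\Z/\ell)^*$, with $\{\cdot\}$ denoting the fractional part, put
$$\varepsilon(u)=\{u/\ell\}+\{2u/\ell\}-\{3u/\ell\}.$$
Then $\varepsilon(u)$ is $0$ or $1$, and $\varepsilon(-u)=1-\varepsilon(u)$. The differential
$$z^{-\{u/\ell\}}(1-z)^{-\{2u/\ell\}}\,dz$$
is holomorphic on $X_0$ exactly when $\varepsilon(u)=1$. Thus the eigenvalues of $\gamma$ on the holomorphic differentials are the $(\ell-1)/2$ numbers $\zeta^{-u}$ with $\varepsilon(u)=1$.

Let $J$ be the Jacobian of $X_0$. The characteristic polynomial of $\gamma$ on $H_1(X_0,\Z)$ is the $\ell$-th cyclotomic polynomial. Hence $J[p]$ is a direct sum of lines $J_s$, $s\in(\Z/\ell)^*$, where $\gamma$ acts on $J_s$ by $\omega^s$. The group $\Gal_K$ commutes with $\gamma$, so it acts on $J_s$ by a character $\chi_s:\Gal_K\to\F_p^*$.

We shall need the characters indexed by the set
\begin{equation}\label{E:S}
S=\{1,3,5,\ldots,2k+1\}\cup\{2,\ 2k,\ 2k+2,\ 4k,\ 4k+1,\ 4k+2,\ 6k\}.
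\end{equation}
It consists of $n=k+8$ distinct nonzero residues mod $\ell$, and the only two of them with sum $0$ mod $\ell$ are $2k-1$ and $6k$. Let $Q_\ell$ be the abelian group with generators $u_s$, $s\in S$, and relations
\begin{equation}\label{E:relations}
\sum_{s\in S}\varepsilon(ts)\,u_s=0,\qquad t\in(\Z/\ell)^*.
\end{equation}
Note that $Q_\ell$ does not depend on $p$. The first half of the next proof is the usual computation of the rank of a CM type by means of characters \cite{Ku}, \cite{Ri}.

\begin{lema}\label{L:Q}
The group $Q_\ell$ is finite, and $Q_{23}$ is trivial.
\end{lema}

\begin{pf}
Let $c$ be a complex function on $(\Z/\ell)^*$, supported on $S$, such that $\sum_s c(s)\varepsilon(ts)=0$ for every $t$. For finiteness we must show that $c=0$. Adding the equations for $t$ and $-t$ gives $\sum_s c(s)=0$. Let $\psi$ be an odd Dirichlet character mod $\ell$. Multiplying the equation for $t$ by $\psi(t)$ and summing over $t$, we get
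$$B_{1,\psi}\,\big(1+\overline\psi(2)+\overline\psi(-3)\big)\sum_s c(s)\overline\psi(s)=0,$$
where $B_{1,\psi}=\sum_u\psi(u)\{u/\ell\}$. This Bernoulli number is nonzero (\cite{Wa}, Chapter~4). The second factor can vanish only if $\psi(2)$ is a primitive cube root of unity, which is impossible because $3$ does not divide $\ell-1$. Thus $c$ is orthogonal to every odd character, and so is an even function. It is therefore supported on $\{2k-1,6k\}$, where it takes two equal values. Their sum is $0$, so $c=0$.

Now let $\ell=23$. Then $S=\{1,2,3,5,6,7,8,12,13,14,18\}$, and $\varepsilon(u)=1$ precisely for $8\leq u\leq 11$ and $16\leq u\leq 22$. Eleven of the relations (\ref{E:relations}) are listed in Table~\ref{Ta:23}. Put $v=u_8$. Each row, together with the rows above it, yields the equation in the last column. Hence all the generators vanish.
\end{pf}

\begin{table}[ht]
\caption{Relations in $Q_{23}$}\label{Ta:23}
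\begin{center}
\begin{tabular}{|c|l|l|}\hline
$t$ & the $s\in S$ with $\varepsilon(ts)=1$ & consequence\\ \hline
$1$ & $8,18$ & $u_{18}=-v$\\
$2$ & $5,8$ & $u_5=-v$\\
$12$ & $13,18$ & $u_{13}=v$\\
$5$ & $2,8,13,18$ & $u_2=-v$\\
$10$ & $1,2,8,18$ & $u_1=v$\\
$4$ & $2,5,8,14$ & $u_{14}=v$\\
$8$ & $1,2,5,7,8,14$ & $u_7=-v$\\
$6$ & $3,7,13,18$ & $u_3=v$\\
$7$ & $3,6,8,13,18$ & $u_6=-2v$\\
$3$ & $3,6,7,13,14,18$ & $v=0$\\
$9$ & $1,2,5,6,7,12,14$ & $u_{12}=0$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{thm}\label{T:torus}
The image $\Lambda$ of $(\chi_s)_{s\in S}:\Gal_K\to(\F_p^*)^S$ has order at least $(p-1)^n/|Q_\ell|$.
\end{thm}

\begin{pf}
The prime $p$ splits completely in $K$. Given $t\in(\Z/\ell)^*$, let $\mathfrak p$ be the prime over $p$ for which $\zeta^{-t}\equiv\omega$ mod $\mathfrak p$. The completion of $K$ at $\mathfrak p$ is $\Q_p$, and $J$ extends to an abelian scheme over $\Z_p$. The idempotents of $\Z_p[C]$ split its $p$-divisible group into factors of height one, with groups of $p$-torsion points $J_s$. The dimension of the factor indexed by $s$ is the multiplicity of $\omega^s\equiv\zeta^{-ts}$ as an eigenvalue of $\gamma$ on the tangent space of the special fiber. This multiplicity is $\varepsilon(ts)$.

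A $p$-divisible group of height one is \'etale if it has dimension $0$, and has \'etale dual if it has dimension $1$ (\cite{Ta}, \S 2). Hence, on an inertia group at $\mathfrak p$, we have $\chi_s=\kappa^{\varepsilon(ts)}$, where $\kappa$ is the cyclotomic character mod $p$. Moreover $\kappa$ maps this inertia group onto $\F_p^*$. If $\eta$ generates $\F_p^*$, it follows that $\Lambda$ contains $(\eta^{\varepsilon(ts)})_{s\in S}$ for every $t$. Thus $(\F_p^*)^S/\Lambda$ is a quotient of $Q_\ell$.
\end{pf}

\section{Nilpotent groups with few automorphisms}\label{S:nilpotent}

Let $L$ be the vector space over $\F_p$ with basis $e_s$, $s\in S$. We define an alternating bilinear bracket on $L$ by Table~\ref{Ta:brackets}. Two basis vectors which are not paired in the table, in either order, have bracket $0$. Since $10k\equiv 2k+1$ mod $\ell$, every entry has the form $[e_s,e_{s'}]=e_{s+s'}$, with indices mod $\ell$. We put $S_0=\{1,2,2k,4k\}$, and call the $e_s$ with $s\in S_0$ the {\it generators}.

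\begin{table}[ht]
\caption{The nonzero brackets in $L$}\label{Ta:brackets}
\begin{center}
\begin{tabular}{|l|l|}\hline
two generators & a generator and another basis vector\\ \hline
$[e_2,e_1]=e_3$ & $[e_2,e_{2j-1}]=e_{2j+1}$,\quad $2\leq j\leq k$\\
$[e_{4k},e_{2k}]=e_{6k}$ & $[e_{4k},e_{6k}]=e_{2k+1}$\\
$[e_1,e_{2k}]=e_{2k+1}$ & \\ \hline
$[e_1,e_{4k}]=e_{4k+1}$ & $[e_1,e_{4k+1}]=e_{4k+2}$\\
$[e_{2k},e_2]=e_{2k+2}$ & $[e_{2k},e_{2k+2}]=e_{4k+2}$\\
$[e_2,e_{4k}]=e_{4k+2}$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

The vectors $e_{2k+1}$ and $e_{4k+2}$ are central. Any other value $[b,c]$ in the table has nonzero bracket with just one basis vector, namely $b$. Hence $[a,[b,c]]=0$ for any three distinct basis vectors $a,b,c$, and the Jacobi identity holds.

Enumerate $S$ as $s_1,\ldots,s_n$ in the order
$$1,\ 2,\ 2k,\ 4k;\quad 3,\ 5,\ldots,2k-1;\quad 2k+2,\ 4k+1,\ 6k;\quad 2k+1,\ 4k+2,$$
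and let $L_i$ be spanned by the $e_{s_j}$ with $j>i$. The value of each bracket in the table comes later than both of its arguments. Thus the $L_i$ form a central series, and $L$ is nilpotent of class at most $n<p$. Also $L_4=[L,L]$.

By the Lazard correspondence (\cite{Kh}, Chapter~10), the Baker--Campbell--Hausdorff formula makes the set $L$ into a group $U$ of order $p^n$ whose automorphisms are those of the Lie algebra. The $L_i$ become a central series $U=U_0>U_1>\cdots>U_n=1$, and $U_4$ is the Frattini subgroup of $U$. We let $C$ act on $L$, and hence on $U$, by $\gamma(e_s)=\omega^se_s$.

\begin{lema}\label{L:rigid}
(a) Exactly $\ell$ automorphisms of $U$ commute with $C$.

\medskip\noindent
(b) Every element of $(U/U_i)\rtimes C$ outside $U/U_i$ has order $\ell$.
\end{lema}

\begin{pf}
The eigenvalues of $\gamma$ on $L$ are distinct, so an automorphism commuting with $\gamma$ has the form $e_s\mapsto\alpha_se_s$. Comparing the three ways in which Table~\ref{Ta:brackets} expresses each of $e_{2k+1}$ and $e_{4k+2}$ through the generators, we find
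$$\alpha_2^k\alpha_1=\alpha_{4k}^2\alpha_{2k}=\alpha_1\alpha_{2k},\qquad
\alpha_1^2\alpha_{4k}=\alpha_{2k}^2\alpha_2=\alpha_2\alpha_{4k}.$$
That is,
$$\alpha_2=\alpha_1^2,\qquad \alpha_{2k}=\alpha_2^k,\qquad \alpha_{4k}=\alpha_{2k}^2,\qquad \alpha_1=\alpha_{4k}^2.$$
Hence $\alpha_1^{8k-1}=1$, and $\alpha_1$ determines the automorphism. The powers of $\gamma$ realize all $\ell$ possibilities. This proves (a).

Let $V=U/U_i$ and $1\neq c\in C$. Since $0\notin S$, the element $c$ centralizes no nontrivial element of $V$. So its conjugates under $V$ fill the coset $Vc$, which proves (b).
\end{pf}

\section{Curves with many conjugates}\label{S:many}

Let $\Delta$ have signature $[\ell,\ell,\ell]$, and write $X_0={\mathcal H}/\Gamma_0$. Then $\Delta=\Gamma_0\rtimes\langle x_1\rangle$, and we identify $\langle x_1\rangle$ with $C$ through its action on $X_0$. The fixed point of $x_1$ lies over the point $P=(0,0)$ of $X_0$. The \'etale fundamental group $\Pi$ of $X_0$ over $\overline{\Q}$, with base point $P$, is the profinite completion of $\Gamma_0$. As $P$ is rational and fixed by $C$, both $\Gal_K$ and $C$ act on $\Pi$, and the two actions commute. The largest elementary abelian $p$-quotient of $\Pi$ is $J[p]$, compatibly with both actions.

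Let $\Omega_i=\Hom_C(\Pi,U/U_i)$ be the set of continuous $C$-equivariant homomorphisms. The group $\Gal_K$ acts on it by $\sigma f=f\circ\sigma^{-1}$, and the projections $\Omega_i\to\Omega_{i-1}$ respect this action.

\begin{lema}\label{L:orbit}
There is a surjective $f\in\Omega_n$ whose orbit under $\Gal_K$ has at least $|\Lambda|$ elements.
\end{lema}

\begin{pf}
The elements of $\Omega_i$ correspond to the homomorphisms $\Delta\to(U/U_i)\rtimes C$ which lift the projection $\Delta\to C$ and are the identity on $\langle x_1\rangle=C$. Such a homomorphism is determined by the image of $x_2$. Since $x_2$ and $x_1x_2$ have nontrivial images in $C$, Lemma~\ref{L:rigid}(b) shows that the image of $x_2$ can be chosen freely in its coset of $U/U_i$. Hence $\Omega_i\to\Omega_{i-1}$ is surjective.

Because $U_{i-1}/U_i$ is central in $U/U_i$, pointwise multiplication gives a simply transitive action, on each fiber of this projection, of the group
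$$H_i=\Hom_C(\Pi,U_{i-1}/U_i)\simeq\Hom(J_{s_i},\F_p).$$
For $f\in\Omega_i$ and $h\in H_i$ we have
\begin{equation}\label{E:affine}
\sigma(fh)=(\sigma f)(\sigma h),
\end{equation}
and $\sigma$ acts on $H_i$ as multiplication by $\chi_{s_i}(\sigma)^{-1}$. Thus the fibers are affine lines over $\F_p$, and $\sigma$ maps one to another with slope $\chi_{s_i}(\sigma)^{-1}$.

Let $\mathcal G$ be the image of $\Gal_K$ in ${\rm Sym}(\Omega_n)\times\Lambda$. It acts on every $\Omega_i$. Suppose that $\sigma\in\mathcal G$ has trivial image in $\Lambda$. If $\sigma$ acts trivially on $\Omega_{i-1}$, it translates each fiber in $\Omega_i$, and so $\sigma^p$ acts trivially on $\Omega_i$. By induction, the kernel of ${\mathcal G}\to\Lambda$ is a $p$-group. Since $|\Lambda|$ is prime to $p$, the Schur--Zassenhaus theorem provides a subgroup $T\leq\mathcal G$ mapping isomorphically onto $\Lambda$.

We now choose compatible elements $f_i\in\Omega_i$, $4\leq i\leq n$, such that $\chi_{s_1},\ldots,\chi_{s_i}$ are trivial on the stabilizer of $f_i$ in $T$. The $C$-module $U/U_4$ is a sum of four pairwise non-isomorphic lines. Let $f_4$ have all four components nonzero. Then $f_4$ is surjective, and its stabilizer has the required property. Suppose that $f_{i-1}$ has been chosen, with stabilizer $T'$ in $T$. The group $T'$ acts affinely on the fiber over $f_{i-1}$. Its order is prime to $p$, so it fixes a point $f^*$, namely the barycenter of an orbit. Let $f_i$ be any other point of the fiber. An element of $T$ which fixes $f_i$ lies in $T'$, hence also fixes $f^*$, and hence has slope $1$ by (\ref{E:affine}). This completes the induction.

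The element $f=f_n$ has trivial stabilizer in $T$. It is surjective because $f_4$ is surjective and $U_4$ is the Frattini subgroup.
\end{pf}

\begin{thm}\label{T:main}
Let $\ell\equiv-1$ mod $24$ be prime, and let $n=(\ell+1)/8+8$. For every prime $p\equiv 1$ mod $\ell$ there is a curve $X$ of genus $g=1+p^n(\ell-3)/2$, whose full automorphism group has order $\ell p^n$ and acts with signature $[\ell,\ell,\ell]$, such that
$$[M(X):\Q]\ \geq\ \frac{(\ell-1)(p-1)^n}{\ell\,|Q_\ell|}
\ =\ \frac{2(\ell-1)}{\ell(\ell-3)\,|Q_\ell|}\Big(1-\frac1p\Big)^n(g-1).$$
In particular, for fixed $\ell$ and $p\to\infty$, the degree of the field of moduli grows linearly with the genus.
\end{thm}

\begin{pf}
Take $f$ as in Lemma~\ref{L:orbit}, and let $\Gamma=\Gamma_0\cap\ker f$. Since $f$ is equivariant, $\Gamma$ is normal in $\Delta$, with quotient $G=U\rtimes C$. Let $\D=(X,\beta)$ be the corresponding regular dessin. The covering $X\to X_0$ is unramified of degree $p^n$, which gives the genus.

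We first count conjugates over $K$. For $\sigma\in\Gal_K$, the dessin $\D^\sigma$ arises in the same way from $\sigma f$. Two surjective elements of $\Omega_n$ give the same dessin if and only if they have the same kernel, that is, if and only if they differ by an automorphism of $U$ commuting with $C$. By Lemmas~\ref{L:rigid}(a) and \ref{L:orbit} and Theorem~\ref{T:torus}, $\D$ has at least $(p-1)^n/(\ell|Q_\ell|)$ conjugates under $\Gal_K$.

Next we show that $M(\D)$ contains $K$ (compare \cite{SW}, where $U$ is cyclic). Suppose that $\sigma\in\Gal(\overline{\Q}/\Q)$ fixes $\D$, and let $j$ be as in the branch cycle lemma. Then some automorphism of $G$ takes $g_1$, which generates $C$, to a conjugate of $g_1^{\,j}$. The subgroups $U$ and $U_4$ are characteristic in $G$, so $g_1$ and $g_1^{\,j}$ have the same eigenvalues on $U/U_4$. This means that $jS_0=S_0$ mod $\ell$. The sum of the elements of $S_0$ is $6k+3$, which lies strictly between $0$ and $\ell$. Hence $j\equiv1$ mod $\ell$, and $\sigma\in\Gal_K$. It follows that
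$$d(\D)=(\ell-1)\,[M(\D):K]\geq\frac{(\ell-1)(p-1)^n}{\ell\,|Q_\ell|}.$$

It remains to pass from the dessin to the curve. An automorphism of $X_0$ which normalizes $C$ induces a M\"obius transformation permuting $0,1,\infty$. By Kummer theory, this permutation takes the triple of exponents $(1,2,-3)$ to a multiple of itself mod $\ell$. For a transposition, two of the exponents would be congruent. For a $3$-cycle, we would have $(2,-3,1)\equiv 2\cdot(1,2,-3)$, so that $\ell=7$. Neither is possible, and the M\"obius transformation is the identity.

By Singerman's result, $G$ is normal in $\Aut X$, and hence so is $U$. Every automorphism of $X$ therefore induces an automorphism of $X_0=X/U$ normalizing $C$. By the last paragraph it preserves $\beta$, and so $\Aut X=G$. Now let $\sigma\in\Gal(\overline{\Q}/\Q)$, and let $\phi:X\to X^\sigma$ be an isomorphism. It carries $\Aut X$ to $\Aut X^\sigma$, and the normal Sylow $p$-subgroup of the one to that of the other. So it induces an isomorphism from $X_0$ to $X_0^\sigma=X_0$ which normalizes $C$. As before, $\beta^\sigma\circ\phi=\beta$. Thus $M(X)=M(\D)$, and the theorem follows.
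\end{pf}

\begin{thm}\label{T:sharp}
Every regular dessin $\D$ with signature $[23,23,23]$ on a curve $X$ of genus $g>11$ satisfies
$$[M(X):\Q]\leq[M(\D):\Q]\leq\frac{11}{115}\,(g-1).$$
For every prime $p\equiv1$ mod $23$ there is such a dessin with
$$g=10p^{11}+1,\qquad [M(X):\Q]\geq\frac{22}{23}\,(p-1)^{11}.$$
Hence the constant $11/115$ is best possible, both for dessins and for curves, even if finitely many genera are discarded.
\end{thm}

\begin{pf}
By (\ref{E:RH}), $|G|=23(g-1)/10>23$. Hence $\langle g_1\rangle\neq\langle g_2\rangle$, and these subgroups of prime order intersect trivially. Lemma~\ref{L:count}(b) gives $d(\D)\leq 22|G|/23^2=11(g-1)/115$. The second statement is Theorem~\ref{T:main} with $\ell=23$, since $Q_{23}$ is trivial by Lemma~\ref{L:Q}. The ratio of the two bounds is $(1-1/p)^{11}$, which tends to $1$.
\end{pf}

\section{Signatures with a period two}\label{S:two}

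The regular dessins with $m_1=2$ are the orientably regular maps. For these, a long Galois orbit forces a large abelian subgroup, and its power maps then shorten the orbit. We use the following theorem of P.~M.~Neumann \cite{Ne}: if a finite group $G$ has at least $\delta|G|$ conjugacy classes, then it has a normal subgroup $H$ such that $[G:H]$ and the order of the commutator subgroup $H'$ are bounded in terms of $\delta$.

\begin{thm}\label{T:maps}
Fix a positive integer $e$. For regular dessins $\D$ of genus $g$ with signature $[2,m_2,m_3]$, where $\gcd(m_2,m_3)\leq e$, we have $d(\D)=o(g)$ as $g\to\infty$. In particular, the field of moduli of a Hurwitz curve of genus $g$ has degree $o(g)$.
\end{thm}

\begin{pf}
Suppose not. By (\ref{E:RH}) there are $\delta>0$ and a sequence of such dessins with $|G|\to\infty$ and $d(\D)\geq\delta|G|$. In what follows, ``bounded'' means bounded along this sequence.

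Put $Z_i=Z\cap\langle g_i\rangle$. Then $|Z_2\cap Z_3|\leq e$ and $Z_2Z_3\leq C_G(g_1)$, so that $|Z_2||Z_3|\leq e\,|C_G(g_1)|$. Multiplying the two inequalities of Lemma~\ref{L:count}(c), we obtain $\delta^2\leq e/|C_G(g_1)|$. Thus $|C_G(g_1)|$ is bounded, and so is $|Z|$.

Let $r$ be the number of conjugacy classes of $G$. By the Frobenius--Schur formula, the number of involutions in $G$ is at most the sum of the degrees of the irreducible characters, and this sum is at most $\sqrt{r|G|}$. There are at least $|G|/|C_G(g_1)|$ involutions, so $r\geq|G|/|C_G(g_1)|^2$. Let $H$ be given by Neumann's theorem. As $G$ has two generators, $H$ has a generating set of bounded size. The centralizer in $H$ of each generator has index at most $|H'|$. Hence the center $A$ of $H$ is an abelian normal subgroup of $G$ whose index $q$ is bounded. Since $A$ is generated by at most $q+1$ elements, its exponent $a$ tends to infinity.

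Let $j$ be prime to $aq$ and congruent to $1$ mod $q$. The $j$-th power map is an automorphism of the $G/A$-module $A$. It acts trivially on $H^2(G/A,A)$, which is annihilated by $q$, and therefore it extends to an automorphism of $G$. There are $\varphi(aq)/\varphi(q)\geq\varphi(a)$ such $j$ mod $aq$, and they give at least $\varphi(a)/q$ distinct maps of $A$. The inner automorphisms of $G$ induce at most $q$ distinct maps of $A$. Hence $|\Out G|\geq\varphi(a)/q^2$, which tends to infinity. By Lemma~\ref{L:count}(a),
$$\delta\leq\frac{d(\D)}{|G|}\leq\frac{|G|}{|\Aut G|}=\frac{|Z|}{|\Out G|}\longrightarrow 0,$$
a contradiction.
\end{pf}

\begin{coro}\label{C:growth}
Every regular dessin of sufficiently large genus $g$ satisfies $d(\D)\leq\frac{16}{3}(g-1)$. The greatest degree $N(g)$ of the field of moduli of a quasiplatonic curve of genus at most $g$ satisfies
$$\frac{11}{115}\leq\liminf_{g\to\infty}\frac{N(g)}{g}\leq\limsup_{g\to\infty}\frac{N(g)}{g}\leq\frac{16}{3}.$$
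\end{coro}

\begin{pf}
The permutations of $0,1,\infty$ are realized by M\"obius transformations over $\Q$, so we may assume that $m_1\leq m_2\leq m_3$. If $m_1=2$ and $m_2\leq6$, Theorem~\ref{T:maps} applies with $e=6$. The other signatures are divided into the six cases of Table~\ref{Ta:upper}. Its second column comes from Lemma~\ref{L:count}(b). When $m_1=m_2=3$ we use the first inequality there, noting that $\langle g_1\rangle\cap\langle g_2\rangle$ is trivial because $|G|>3$. The last column follows from (\ref{E:RH}). This proves the upper bounds.

For the lower bound, let $p$ be the largest prime congruent to $1$ mod $23$ with $10p^{11}+1\leq g$. By the prime number theorem for arithmetic progressions, $10p^{11}=(1-o(1))g$. Now apply Theorem~\ref{T:sharp}.
\end{pf}

\begin{table}[ht]
\caption{Bounds for the remaining signatures}\label{Ta:upper}
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
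periods & $d(\D)/|G|\leq$ & $\mu\geq$ & $d(\D)/(g-1)\leq$\\ \hline
$m_1=2,\ m_2\geq7$ & $1/2$ & $3/14$ & $14/3$\\
$m_1=3,\ m_2=3$ & $2/9$ & $1/12$ & $16/3$\\
$m_1=3,\ m_2=4$ & $1/3$ & $1/6$ & $4$\\
$m_1=3,\ m_2\geq5$ & $2/3$ & $4/15$ & $5$\\
$m_1=4$ & $1/2$ & $1/4$ & $4$\\
$m_1\geq5$ & $1$ & $2/5$ & $5$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
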